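\documentclass{amsart}

\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definitions}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\clT}{\mathbf{T}}
\newcommand{\clB}{\mathbf{B}}
\newcommand{\clG}[1]{\mathbf{G}(#1)}
\newcommand{\clH}[1]{\mathbf{H}(#1)}
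\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\prfpart}[1]{\smallskip\noindent\textbf{#1:}}

\begin{document}

\title[Compressed rings of type 2 by linear algebra]
{The Tor algebra of a compressed ring of type 2\\ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Christensen and Veliche determined the possible multiplicative
  structures on $\Tor^Q_*(R,\kk)$ for a graded compressed quotient $R$
  of $Q=\kk[[x,y,z]]$ of type $2$ whose defining ideal is the
  intersection of two compressed Gorenstein ideals. We give a short
  proof of their theorem, over any field. The products are computed in
  the Koszul complex from the inverse system of $R$, and the level
  rings of small socle degree are handled by Cramer's rule and the
  Hilbert--Burch theorem. Only one of the two Gorenstein ideals needs
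  to be compressed. The proof also accounts for two gaps in the
  experimental data that were left unexplained.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\noindent
Let $R$ be an artinian quotient of the power series algebra $Q$ in
three variables over a field $\kk$. The multiplication tables that can
occur on $\sfA=\Tor^Q_*(R,\kk)$ were listed by Weyman \cite{We} and by
Avramov, Kustin, and Miller \cite{AKM}. For a Golod ring all products
in $\sfA_{\ge1}$ vanish, and for a Gorenstein ring the product
$\sfA_1\times\sfA_2\to\sfA_3$ is a perfect pairing. In between lie the
rings of class $\clG{r}$, whose multiplication consists of a single
pairing of rank $r$.

Rings of this class that are not Gorenstein were constructed in
\cite{CVW19} by trimming Gorenstein ideals. VandeBogert \cite{Va1}
found them among the compressed rings with socle in degrees $s_1$ and
$2s_1-1$. Christensen and Veliche \cite[Thm.~7.1]{CV} then treated all
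pairs of socle degrees $s_1\le s$, and they showed that generic graded
rings of type $2$ are, with a few exceptions, Golod or of class
$\clG{r}$. Such a ring is determined by two linear functionals, the
generators of its inverse system, which suggests the question:
\begin{center}
  \it Can the multiplication on $\sfA$ be read off from these two
  functionals?
\end{center}

It can, and this yields a short proof of the theorem of Christensen
and Veliche. It is stated in full as Theorem~\ref{thm:main}. If the
defining ideal of $R$ has $m$ minimal generators and initial degree
$t$, then the core of the theorem takes the following form.
\begin{quote}
  \it If $t>\lceil\frac{s+1}{2}\rceil$, then $R$ is Golod. If
  $t=\lceil\frac{s+1}{2}\rceil\ge3$ and $s_1<s$, then $R$ is of class
  $\clG{r}$, where $\clG{0}$ means Golod, and with $a=s_1-t+1$ one has
  \[
    r=m-a(a+2)+\varrho\,.
  \]
  Here $\varrho=0$ for odd $s$. For even $s$ it is the codimension of
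  the radical of an explicit alternating map on a space of rank
  $\binom{a+1}{2}$.
\end{quote}

The original proof, which is the only one we know, starts from a
decomposition $I=I_1\cap I_2$ of the defining ideal into Gorenstein
ideals. It determines $Q/(I_1+I_2)$, identifies $I_2/I$ with a
canonical module, and compares three free resolutions by means of the
Buchsbaum--Eisenbud structure theorem \cite{BE}. The small cases then
take Macaulay's growth bound, the theorem of Bigatti, Geramita, and
Migliore \cite{BGM} on maximal growth, and results obtained by linkage
in \cite{CVW20}. None of this is needed here, and no result of
\cite{CV} enters the proof. Apart from the classification, in whose
terms the theorem is stated, we use only Macaulay duality, the
Hilbert--Burch theorem, and basic properties of Koszul homology.

Several ideas are inherited. The pairing we study is the pullback of
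the Poincar\'e pairing \cite{AG} of $Q/I_2$, which is also used in
\cite{CVW19,Va1,Va2,CV}. That alternation settles the case $a=1$ was
seen in \cite[Prop.~6.9(e)]{CV}. Our alternating map is the
Buchsbaum--Eisenbud matrix of $I_2$ in disguise; El~Khoury and Kustin
\cite{EK} computed that matrix from the inverse system. Smaller debts
are recorded where they arise.
\[
  \ast \ \ast \ \ast
\]
In Section~\ref{sec:1} we locate the nonzero components of $\sfA$ and
count the generators of $I$. Section~\ref{sec:2} contains the
computation of the pairing, one argument for each parity of $s$.
Section~\ref{sec:3} deals with level rings of socle degree $2$, $4$,
and $6$. The main theorem is assembled in Section~\ref{sec:4}, and in
Section~\ref{sec:5} we explain the two patterns left open in
\cite[8.4]{CV}.

\section{Compressed rings of type 2}
\label{sec:1}

\noindent
Passing from power series to polynomials changes neither a graded
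artinian quotient nor its Koszul homology. In all proofs we therefore
take $Q=\kk[x,y,z]$ and $\mfq=(x,y,z)$. The component of degree $j$ of
a graded module $M$ is written $[M]_j$. We set $h(j)=\rank[Q]_j$, so
$h(j)=\binom{j+2}{2}$ for $j\ge-2$.

\begin{dfn}
  \label{defs}
  A graded artinian quotient $R$ of $Q$ whose socle has a basis in
  degrees $d_1,\dots,d_c$ has \emph{type} $c$ and \emph{socle
    polynomial} $\sum_i\chi^{d_i}$. It is \emph{compressed} if
  \[
    \rank[R]_j=\min\Big\{h(j),\ \sum_i h(d_i-j)\Big\}
    \quad\text{for all } j\,.
  \]
  Thus compressedness is always measured in three variables, as it is
  in \cite[Setup~4.1 and Thm.~7.1]{CV}.

  The graded dual $E=\bigoplus_j[Q]_j^*$ is a $Q$-module with
  $(f\lambda)(g)=\lambda(fg)$. By Macaulay duality
  \cite[Sect.~21.2]{Ei}, a homogeneous ideal that defines an artinian
  Gorenstein ring of socle degree $d$ is the annihilator of an element
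  of $[Q]_d^*$.
\end{dfn}

\begin{ipg}
  \label{koszul}
  Let $K=\Lambda\otimes_\kk Q$ be the Koszul complex on
  $\bx=(x,y,z)$, where $\Lambda$ is the exterior algebra on
  $e_1,e_2,e_3$. Use the bases $e_1,e_2,e_3$ for $K_1$, and
  $e_2e_3,e_3e_1,e_1e_2$ for $K_2$, and $e_1e_2e_3$ for $K_3$. The
  differentials on $K_3$, $K_2$, and $K_1$ are then
  \[
    c\mapsto c\bx\,,\qquad \bu\mapsto\bu\times\bx\,,\qquad
    \bv\mapsto\bv\cdot\bx\,,
  \]
  and the product $K_1\times K_2\to K_3$ is the dot product. The
  complex $K$ is exact in positive degrees. As it is self-dual,
  $K\otimes_QE$ is exact in degrees less than $3$.

  For $R=Q/I$ the algebra $\sfA=\Tor^Q_*(R,\kk)$ is the homology of
  $K\otimes_QR$, and $\sfA_{i,i+j}$ is the homology at
  $\Lambda^i\otimes[R]_j$. In particular, $\sfA_3$ is the socle of $R$
  with degrees raised by $3$. One has $\sfA_1\cong I/\mfq I$, where
  the cycle $\bv$ corresponds to $\bv\cdot\bx$. If $Z$ is the module
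  of syzygies on minimal generators $g_1,\dots,g_m$ of $I$, then
  $\sfA_2\cong Z/\mfq Z$, and the product of the classes of $g_i$ and
  $g_j$ is, up to sign, the class of their Koszul syzygy.
\end{ipg}

The following hypotheses are in force throughout the paper.

\begin{stp}
  \label{stp}
  Let $I\subseteq\mfq^2$ be a homogeneous ideal such that $R=Q/I$ is
  compressed of type $2$. Let $t\ge2$ be its initial degree and $m$
  its minimal number of generators. Let $I=I_1\cap I_2$, where $Q/I_1$
  and $Q/I_2$ are graded artinian Gorenstein rings of socle degrees
  $s_1\le s$, and assume that $Q/I_2$ is compressed. Set
  \[
    \tau=\Big\lceil\frac{s+1}{2}\Big\rceil
    \qquad\text{and}\qquad
    a=\min\{i\ge0\mid\mfq^iI_2\subseteq I_1\}\,.
  \]
  Compressedness of $Q/I_2$ gives $I_2\subseteq\mfq^\tau$, so
  $t\ge\tau$. The embedding $R\to Q/I_1\oplus Q/I_2$ is bijective on
  socles, so $R$ has socle polynomial $\chi^{s_1}+\chi^s$.

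  Choose $\gamma\in[Q]_{s_1}^*$ and $\varphi\in[Q]_s^*$ with
  annihilators $I_1$ and $I_2$. The $Q$-linear map $R\to E\oplus E$
  given by $g\mapsto(g\varphi,g\gamma)$ is injective. For $j\ge t$ one
  has $\rank[R]_j<h(j)$, so compressedness of $R$ says that this map
  restricts to bijections
  \begin{equation}
    \label{eq:iso}
    [R]_j\xrightarrow{\ \cong\ }[Q]_{s-j}^*\oplus[Q]_{s_1-j}^*
    \quad\text{for } j\ge t\,.
  \end{equation}
  Finally, set
  \[
    n=\rank\sfA_{1,t}=\rank[I]_t\ge1
    \qquad\text{and}\qquad w=\rank\sfA_{2,t+1}\,.
  \]
  Thus $w$ is the rank of the space of linear syzygies on a basis for
  $[I]_t$.
\end{stp}

So $R$ looks like $Q$ in degrees below $t$ and like $E\oplus E$ from
degree $t$ on. Both consequences in the next lemma are well known; see
\cite{FL,Bo} for the first and \cite{Lo} for the second.

\begin{lem}
  \label{lem:deg}
  One has $\sfA_1=\sfA_{1,t}\oplus\sfA_{1,t+1}$ and
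  $\sfA_2=\sfA_{2,t+1}\oplus\sfA_{2,t+2}$. If $t>\tau$, then all
  products in $\sfA_{\ge1}$ are zero.
\end{lem}

\begin{proof}
  The homology at $\Lambda^i\otimes[R]_j$ involves only the components
  of $R$ of degrees $j-1$, $j$, and $j+1$. For $j\le t-2$ it is
  therefore a component of the homology of $K$, and for $j\ge t+1$ it
  is, by \eqref{eq:iso}, a component of the homology of
  $K\otimes_Q(E\oplus E)$. Both vanish for $i=1,2$. The remaining
  classes in $\sfA_1$ and $\sfA_2$ are represented by cycles with
  coefficients of degree at least $t-1$. If $t>\tau$, then $2(t-1)>s$,
  so any two such cycles have product zero.
\end{proof}

\begin{lem}
  \label{lem:count}
  If $t=\tau$, then $a=s_1-t+1\ge1$ holds, and one has
  \begin{alignat*}{3}
    n&=t+1-\tbinom{a+1}{2}\,,\qquad & m&=n+w+a(a+2)\qquad
    &&\text{if } s=2t-1\,;\\
    n&=2t+1-\tbinom{a+1}{2}\,,\qquad & m&=w+\tfrac12a(a+3)\qquad
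    &&\text{if } s=2t-2\,.
  \end{alignat*}
\end{lem}

\begin{proof}
  One has $I_2\subseteq\mfq^t$ and $\mfq^{s_1+1}\subseteq I_1$, while
  $I_2\not\subseteq I_1$ as $R$ is not Gorenstein. Hence
  $1\le a\le s_1-t+1$. By \eqref{eq:iso} there is a form $g$ of degree
  $t$ with $g\varphi=0\ne g\gamma$. It lies in $I_2$, and
  $\mfq^{s_1-t}g\not\subseteq I_1$. Thus $a=s_1-t+1$.

  Now \eqref{eq:iso} yields $n=h(t)-h(s-t)-\binom{a+1}{2}$ and
  \[
    \rank[I]_{t+1}=h(t+1)-h(s-t-1)-\tbinom a2=
    \begin{cases}
      3t+3-\binom a2 &\text{if } s=2t-1\\
      4t+2-\binom a2 &\text{if } s=2t-2\,.
    \end{cases}
  \]
  By Lemma~\ref{lem:deg} the ideal $I$ is generated in degrees $t$ and
  $t+1$, and $[Q]_1[I]_t$ has rank $3n-w$. So
  $m=n+\rank[I]_{t+1}-(3n-w)$, and the formulas follow.
\end{proof}

\section{Multiplication on the Tor algebra}
\label{sec:2}

\noindent
In view of Lemma~\ref{lem:deg} we assume in this section that $t=\tau$
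holds. The functional $\varphi$, extended by zero in degrees other
than $s$, is defined on $K_3\otimes_QR=R$ and hence on $\sfA_3$. Our
aim is to compute the rank $r_\varphi$ of the pairing
\[
  \sfA_1\times\sfA_2\longrightarrow\kk\,,\qquad
  (\alpha,\beta)\mapsto\varphi(\alpha\beta)\,.
\]

\begin{ipg}
  \label{classes}
  As $R$ is not a complete intersection, \cite[Thm.~2.1]{AKM} provides
  bases $\{\sfe_i\}$, $\{\sff_i\}$, and $\{\sfg_1,\sfg_2\}$ for
  $\sfA_1$, $\sfA_2$, and $\sfA_3$ whose nonzero products are, up to
  graded commutativity, given by one of these lines:
  \[
    \begin{array}{rll}
      \clT: & \sfe_1\sfe_2=\sff_3,\ \sfe_2\sfe_3=\sff_1,\
              \sfe_3\sfe_1=\sff_2 & \\
      \clB: & \sfe_1\sfe_2=\sff_3 & \sfe_1\sff_1=\sfe_2\sff_2=\sfg_1\\
      \clG{r}: & & \sfe_i\sff_i=\sfg_1\ \ (1\le i\le r)\\
      \clH{p,q}: & \sfe_{p+1}\sfe_i=\sff_i\ \ (1\le i\le p)
                 & \sfe_{p+1}\sff_{p+j}=\sfg_j\ \ (1\le j\le q)\,.
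    \end{array}
  \]
  The line that applies is the \emph{class} of $R$. We allow
  $\clG{1}=\clH{0,1}$ and $\clG{0}=\clH{0,0}$. The rings of class
  $\clH{0,0}$ are exactly the Golod rings; see \cite[1.4]{Av}. For any
  class, $r$ denotes the rank of the map
  $\sfA_2\to\Hom_\kk(\sfA_1,\sfA_3)$ given by multiplication. Two
  facts are visible in the table.
  \begin{enumerate}
  \item[(1)] If $\sfA_1\sfA_1=0$, then $R$ is of class $\clG{r}$ with
    $r\ge0$, or of class $\clH{0,2}$ with $r=2$.
  \item[(2)] If $r_\varphi\ge2$, then either $\sfA_1\sfA_1=0$ and $R$
    is of class $\clG{r_\varphi}$, or $r_\varphi=2$ and $R$ is of
    class $\clB$. Indeed, in the classes $\clT$ and $\clH{p,q}$ at
    most one $\sfe_i$ has a nonzero product with $\sfA_2$, so there
    $r_\varphi\le1$.
  \end{enumerate}
\end{ipg}

In most cases $r_\varphi$ alone determines the class.

\begin{prp}
  \label{prp:G}
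  If $t\ge3$, then $\sfA_1\sfA_1=0$. If also $s_1<s$, then $R$ is of
  class $\clG{r_\varphi}$.
\end{prp}

\begin{proof}
  Products in $\sfA_1\sfA_1$ have degree at least $2t>t+2$, so they
  vanish by Lemma~\ref{lem:deg}. Let $s_1<s$. Then $\sfA_{3,s+3}$ has
  rank $1$ and $\varphi$ is nonzero on it, so it suffices to show that
  $\sfA_1\sfA_2$ is zero in degree $s_1+3$. Its elements have degree
  at least $2t+1\ge s+2\ge s_1+3$. A nonzero product of degree $s_1+3$
  would therefore lie in $\sfA_{1,t}\sfA_{2,t+1}$ and force $s=2t-1$
  and $a=t-1$. But then $n=t+1-\binom t2\le1$, and a single form has
  no syzygies, so $\sfA_{2,t+1}=0$.
\end{proof}

\begin{prp}
  \label{prp:odd}
  If $s$ is odd, then $r_\varphi=n+w=m-a(a+2)$.
\end{prp}

\begin{proof}
  As $s+3=2t+2$, the pairing is the direct sum of its restrictions to
  $\sfA_{1,t}\times\sfA_{2,t+2}$ and
  $\sfA_{1,t+1}\times\sfA_{2,t+1}$. By Lemma~\ref{lem:count} it
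  suffices to show that every nonzero class in $\sfA_{1,t}$ or
  $\sfA_{2,t+1}$ pairs nontrivially with some class.

  Let $i\in\{1,2\}$, and let $\zeta\in\Lambda^i\otimes[R]_{t-1}$ be a
  cycle that is not a boundary. Choose a functional $\lambda$ on
  $\Lambda^i\otimes[R]_{t-1}=\Lambda^i\otimes[Q]_{t-1}$ that vanishes
  on boundaries but not on $\zeta$. Since $s-t=t-1$, it follows from
  \eqref{eq:iso} that there is an $\eta\in\Lambda^{3-i}\otimes[R]_t$
  with
  \[
    \eta\gamma=0\qquad\text{and}\qquad
    \varphi(\xi\eta)=\lambda(\xi)\ \text{ for all }\
    \xi\in\Lambda^i\otimes[Q]_{t-1}\,.
  \]
  For $\xi\in\Lambda^{i+1}\otimes[Q]_{t-2}$ one has $\xi\eta=0$, as
  $\Lambda^4=0$, so the Leibniz rule gives
  $\varphi(\xi\,\partial\eta)=\pm\lambda(\partial\xi)=0$. That is,
  $(\partial\eta)\varphi=0$. As also
  $(\partial\eta)\gamma=\partial(\eta\gamma)=0$, the element $\eta$ is
  a cycle, and $\varphi(\zeta\eta)=\lambda(\zeta)\ne0$.
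\end{proof}

For even $s$ the cycles can be written down.

\begin{con}
  \label{con}
  Let $s=2t-2$. As $[I_2]_{t-1}=0$, the map $[Q]_{t-1}\to[Q]_{t-1}^*$
  given by $u\mapsto u\varphi$ is bijective. For $\lambda\in[Q]_t^*$
  define $\bu_\lambda\in[Q]_{t-1}^3$ by the equality of triples
  \[
    \bu_\lambda\varphi=\bx\lambda\,.
  \]
  The map $\lambda\mapsto\bu_\lambda$ is linear and injective, and
  $\bu_{c\varphi}=c\bx$ holds for $c\in[Q]_{t-2}$. For
  $\lambda,\mu\in[Q]_t^*$ set
  \begin{equation}
    \label{eq:omega}
    \Omega(\lambda,\mu)=\varphi(\bu_\lambda\times\bu_\mu)
    =\mu(\bu_\lambda\times\bx)\ \in\ \kk^3\,,
  \end{equation}
  where the functionals are applied entrywise. The first expression
  shows that $\Omega$ is alternating, and the second that
  $\Omega(c\varphi,\mu)=0$. Thus $\Omega$ is defined on
  \[
    L=[Q]_t^*\big/[Q]_{t-2}\varphi\,,
  \]
  a space of rank $h(t)-h(t-2)=2t+1$. The functionals that vanish on
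  $[I]_t$ form a subspace $N$ of $L$ of rank $2t+1-n=\binom{a+1}{2}$.
  Set $N^\perp=\{\lambda\in L\mid\Omega(\lambda,N)=0\}$, and let
  $\varrho$ be the codimension of $N\cap N^\perp$ in $N$.
\end{con}

\begin{prp}
  \label{prp:even}
  If $s$ is even, then $\lambda\mapsto\bu_\lambda$ induces an
  isomorphism $N^\perp\to\sfA_{2,t+1}$, and one has
  \[
    r_\varphi=m-a(a+2)+\varrho
    \qquad\text{with}\qquad
    0\le\varrho\le\tbinom{a+1}{2}\ \text{ and }\ \varrho\ne1\,.
  \]
  In particular, $r_\varphi=m-3$ holds for $a=1$.
\end{prp}

\begin{proof}
  If $\bu\in\Lambda^2\otimes[R]_{t-1}=[Q]_{t-1}^3$ is a cycle, then
  $\bu\varphi$ is a cycle in $K_2\otimes_QE$ and hence a boundary
  $\bx\lambda$; that is, $\bu=\bu_\lambda$. Further, $\bu_\lambda$ is
  a cycle if and only if the entries of $\bu_\lambda\times\bx$ lie in
  $[I]_t$, which by \eqref{eq:omega} means $\lambda\in N^\perp$. The
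  boundaries are the triples $c\bx=\bu_{c\varphi}$. This proves the
  first assertion.

  As $s+3=2t+1$, only $\sfA_{1,t}\times\sfA_{2,t+1}$ contributes to
  the pairing. On a form $g=\bv\cdot\bx$ in $[I]_t$ and an element
  $\lambda$ of $N^\perp$ its value is
  \[
    \varphi(\bv\cdot\bu_\lambda)=\lambda(\bv\cdot\bx)=\lambda(g)\,.
  \]
  Its kernel in $N^\perp$ is, therefore, $N\cap N^\perp$, and
  Lemma~\ref{lem:count} yields
  \[
    r_\varphi=w-\tbinom{a+1}{2}+\varrho=m-a(a+2)+\varrho\,.
  \]
  Finally, $\Omega$ induces an alternating map with zero radical on
  $N/(N\cap N^\perp)$, so this space does not have rank $1$.
\end{proof}

\section{Level rings of small socle degree}
\label{sec:3}

\noindent
In this section we assume $s_1=s=2t-2$, so $a=t-1$. By
Lemma~\ref{lem:count} the number $n=2t+1-\binom t2$ is positive, which
leaves four possibilities:
\begin{equation*}
  \tag{$\ast$}
  \begin{array}{c|cccc}
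    s & 2 & 4 & 6 & 8\\ \hline
    t & 2 & 3 & 4 & 5\\
    n & 4 & 4 & 3 & 1\\
    m & w+2 & w+5 & w+9 & w+14
  \end{array}
\end{equation*}
As $\sfA_3$ is concentrated in degree $2t+1$, the only products in
$\sfA_1\sfA_2$ that can be nonzero are those in
$\sfA_{1,t}\sfA_{2,t+1}$. In particular, $r\le w$.

\begin{ipg}
  \label{hb}
  Let $\bg=(g_1,\dots,g_n)$ be nonzero forms of the same degree with
  greatest common divisor $f$, and set $d=\deg(g_i/f)$. Let $M$ be an
  $n\times(n-1)$ matrix of linear forms with $\bg M=0$ and rank $n-1$.
  The vector of signed maximal minors of $M$ also annihilates $M$, so
  it equals $c\,\bg/f$ for a nonzero form $c$ of degree $n-1-d$. If
  $d\ge n-1$, then $c$ is a constant, and the minors have no common
  factor. In that case the Hilbert--Burch theorem
  \cite[Thm.~20.15]{Ei} says that
  \[
    0\longrightarrow Q^{n-1}\xrightarrow{\ M\ }Q^n
    \xrightarrow{\ \bg\ }Q
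  \]
  is a free resolution of $Q/(g_1,\dots,g_n)$.
\end{ipg}

The last step of the next proof, lifting cycles to the ring defined by
$[I]_t$, is taken from \cite[Lem.~6.13]{CV}, where it is adapted from
\cite{HRW}.

\begin{lem}
  \label{lem:46}
  If $s$ is $4$ or $6$, then $w\le n-1$, and equality implies
  $\sfA_1\sfA_2=0$.
\end{lem}

\begin{proof}
  Assume $w\ge n-1$. Let $\bg$ be a basis for $[I]_t$, and let $M$ be
  a matrix whose columns are $n-1$ linear syzygies on $\bg$ that are
  independent over $\kk$. We verify the hypotheses in \ref{hb}.

  Suppose that $M$ has rank $\ell\le n-2\le2$. Cramer's rule gives a
  nontrivial relation between its columns with coefficients of degree
  $\ell$. The columns belong to a minimal set of generators for the
  syzygies of $I$, so this relation is a nonzero second syzygy of $I$
  of degree $t+1+\ell\le t+3$. That is impossible, as the second
  syzygies are generated in the degree of $\sfA_3$, which is
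  $2t+1>t+3$. Thus $M$ has rank $n-1$.

  Suppose that $d<n-1$. For $s=6$ this gives $[I]_4=f[Q]_1$, so $f$ is
  a socle element of $R$ of degree $3$, a contradiction. For $s=4$ the
  four forms $g_i/f$ are independent, so $d=2$ and $f$ is linear. As
  $[I_2]_2=0$, the map $[Q]_1\to[Q]_2^*$ given by $u\mapsto uf\varphi$
  is injective. The kernel of its transpose $[Q]_2\to[Q]_1^*$ thus has
  rank $3$, but it contains the four forms $g_i/f$. This is again a
  contradiction.

  Now \ref{hb} applies to the ideal $J$ generated by $[I]_t$, and it
  yields $w=n-1$ and $\Tor_3^Q(Q/J,\kk)=0$. The map $Q/J\to R$ is
  bijective in degrees up to $t$, so all cycles with coefficients in
  $[R]_{t-1}$ lift to cycles over $Q/J$. Hence
  $\sfA_{1,t}\sfA_{2,t+1}=0$.
\end{proof}

\begin{lem}
  \label{lem:2}
  If $s=2$, then $R$ is of class $\clH{3,2}$ with $m=4$ or of class
  $\clB$ with $m=5$.
\end{lem}

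\begin{proof}
  In Construction~\ref{con} the space $L$ has rank $5$, and $N$ is
  spanned by $\gamma$. Let $V$ be the span of the three entries of
  $\bu_\gamma\times\bx$. As $\gamma\in N^\perp$, one has
  $V\subseteq[I]_2$. By \eqref{eq:omega} the space $N^\perp$ is the
  annihilator of $V$ in $L$, so $w=5-\rank V$. If $V$ were zero, then
  $\bu_\gamma$ would be a multiple of $\bx$, and $\gamma$ a multiple
  of $\varphi$. The identity $(\bu_\gamma\times\bx)\cdot\bx=0$ rules
  out $\rank V=1$. Two cases remain.

  If $V$ has rank $3$, then $m=4$ by $(\ast)$. So $I=J+(g)$, where $J$
  is generated by $V$ and $g$ is a quadric. The generators of $J$ are
  the maximal minors of the $3\times2$ matrix $(\bu_\gamma\ \bx)$, and
  they have no common factor, as $I$ has height $3$. By \ref{hb} the
  ring $Q/J$ has the resolution $0\to Q(-3)^2\to Q(-2)^3\to Q$. It is
  therefore Cohen--Macaulay of dimension $1$, and $g$ is regular on
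  it. Hence $\sfA$ is the tensor product of
  $\sfB=\Tor^Q_*(Q/J,\kk)$ and an exterior algebra on one generator.
  The spaces $\sfB_1$ and $\sfB_2$ have ranks $3$ and $2$, and
  $\sfB_1\sfB_1=0$ for degree reasons. This is the table $\clH{3,2}$.

  If $V$ has rank $2$, then $w=3$ and $m=5$, and
  Proposition~\ref{prp:even} gives $r_\varphi=2$. By \ref{classes}(2)
  it remains to show that $\sfA_1\sfA_1\ne0$. Let $g_1,\dots,g_4$ be a
  basis for $[I]_2$, let $M$ be its $4\times3$ matrix of linear
  syzygies, and let $C$ be its $4\times6$ matrix of Koszul syzygies.
  If $\sfA_1\sfA_1=0$, then $C=MM'$ for some matrix $M'$; see
  \ref{koszul}. Each $g_i^3$ is, up to sign, a $3\times3$ minor of
  $C$, so it lies in the ideal of maximal minors of $M$. In
  particular, $M$ has rank $3$. Four independent quadrics have no
  common factor, so by \ref{hb} these minors are all divisible by one
  linear form $c$. But then $c$ divides every $g_i$, a contradiction.
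\end{proof}

\section{The main theorem}
\label{sec:4}

\noindent
The parts of the theorem carry the same labels as in
\cite[Thm.~7.1]{CV}.

\begin{thm}
  \label{thm:main}
  Let $\kk$ be any field and $\mfq$ the maximal ideal of
  $Q=\kk[[x,y,z]]$. Consider a compressed artinian ring $R=Q/I$ with
  socle polynomial $\chi^{s_1}+\chi^s$, $s_1\le s$, where
  $I\subseteq\mfq^2$ is homogeneous of initial degree $t$ and has $m$
  minimal generators. Suppose that $I=I_1\cap I_2$ for homogeneous
  Gorenstein ideals $I_1$ and $I_2$, where $Q/I_2$ is compressed of
  socle degree $s$. Let $a$ be the least $i\ge0$ with
  $\mfq^iI_2\subseteq I_1$.

  \smallskip\noindent For odd $s$:
  \begin{enumerate}
  \item[(a)] If $t>\frac{s+1}{2}$, then $R$ is Golod, that is, of
    class $\clH{0,0}$.
  \item[(b)] If $t=\frac{s+1}{2}$ and $s\ge5$, then $s_1<s$ and
    $a=s_1-\frac{s-1}{2}$, and the class of $R$ is $\clG{r}$, where
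    \[
      r=m-a(a+2)\ge\tfrac12\big(s+3-a(a+1)\big)\ge1\,.
    \]
  \item[(c)] If $t=2$ and $s=3$, then $s_1=2$. Either $m=5$ and the
    class is $\clB$, or $m=6$ and the class is $\clG{3}$.
  \end{enumerate}

  \noindent For even $s$:
  \begin{enumerate}
  \item[(d)] If $t>\frac s2+1$, then $R$ is Golod, that is, of class
    $\clH{0,0}$.
  \item[(e)] If $s_1=\frac s2+1<s$, then $t=\frac s2+1$, and the class
    is $\clG{m-3}$.
  \item[(f)] If $t=\frac s2+1$ and $s_1<s$, then $a=s_1-\frac s2$, and
    the class is $\clH{0,0}$ (with $r=0$) or $\clG{r}$, where
    \[
      m-\tfrac12a(a+3)\ge r\ge m-a(a+2)\ge
      s+3-\tfrac32a\big(a+\tfrac53\big)\,.
    \]
  \item[(g)] If $t=\frac s2+1$ and $s_1=s$, then $s\le8$, and one of
    the following lines applies:
    \[
      \begin{array}{c|l|l}
        s & \text{class} & \text{conditions}\\ \hline
        2 & \clH{3,2} & m=4\\
        2 & \clB & m=5\\ \hline
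        4 & \clH{0,0} & 5\le m\le8\\
        4 & \clG{r} & 6\le m\le7\ \text{ and }\ r\le m-5\\
        4 & \clH{0,2} & m=7\\ \hline
        6 & \clH{0,0} & 9\le m\le11\\
        6 & \clG{1} & m=10\\ \hline
        8 & \clH{0,0} & m=14
      \end{array}
    \]
  \end{enumerate}
\end{thm}

\begin{rmk}
  In \cite{CV} the ring $Q/I_1$ is also required to be compressed; the
  proof given here makes no use of that. The hypothesis on $Q/I_2$
  cannot be dropped, as \cite[Rmk.~7.2]{CV} shows.
\end{rmk}

\begin{proof}[Proof of \ref{thm:main}]
  We are in the situation of Setup~\ref{stp}. Whenever $t=\tau$, the
  stated value of $a$ comes from Lemma~\ref{lem:count}.

  \prfpart{Parts (a) and (d)} See Lemma~\ref{lem:deg}.

  \prfpart{Parts (b) and (c)} Here $s=2t-1$. If $s_1=s$, then $a=t$
  and $n=t+1-\binom{t+1}{2}\le0$, which is absurd; so $s_1<s$. For
  $s\ge5$, Propositions~\ref{prp:G} and \ref{prp:odd} show that the
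  class is $\clG{r}$ with $r=m-a(a+2)=n+w$. Part (b) follows, since
  $n=\frac12(s+3-a(a+1))$ is positive.

  For $s=3$ one has $t\le s_1<s$, so $s_1=2$ and $a=1$. It follows
  that $n=2$, $m=5+w$, and $r_\varphi=2+w$. The syzygy module of two
  forms is cyclic, so $w\le1$. If $w=1$, then the class is $\clG{3}$
  by \ref{classes}(2). If $w=0$, then $I$ has no syzygies of degree
  less than $4$, so the Koszul syzygy of the two quadrics is a minimal
  one. Thus $\sfA_1\sfA_1\ne0$, and the class is $\clB$ by
  \ref{classes}(2).

  \prfpart{Parts (e) and (f)} In (e) one has $s_1=\tau$, so
  $\rank[R]_\tau\le h(\tau-2)+1<h(\tau)$. This gives $t=\tau$ and
  $a=1$. In both parts $t\le s_1<s=2t-2$ holds, so $t\ge3$, and the
  class is $\clG{r_\varphi}$ by Proposition~\ref{prp:G}. Now
  Proposition~\ref{prp:even} yields (e) and the first two inequalities
  in (f). The third follows from $m\ge n=s+3-\frac12a(a+1)$.

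  \prfpart{Part (g)} The possible values of $s$, $n$, and $m$ are
  listed in $(\ast)$ in Section~\ref{sec:3}, and the case $s=2$ is
  Lemma~\ref{lem:2}. Let $s\ge4$. Then $\sfA_1\sfA_1=0$ by
  Proposition~\ref{prp:G}, so \ref{classes}(1) applies. One has
  $r\le w\le n-1$, and $r=0$ if $w=n-1$. This is Lemma~\ref{lem:46}
  for $s=4,6$, and it is trivial for $s=8$, where $n=1$ and $w=0$.
  Thus, either $R$ is of class $\clH{0,0}$ and $0\le w\le n-1$, or one
  has $1\le r\le w\le n-2$. Substituting $(n,w)=(4,m-5)$, $(3,m-9)$,
  and $(1,m-14)$ gives the remaining lines of the table.
\end{proof}

\section{Gaps in the observed behavior}
\label{sec:5}

\noindent
Christensen and Veliche report in \cite[8.4]{CV} that certain classes
allowed by their theorem never appeared in their experiments. The
condition $\varrho\ne1$ shows that they cannot occur. For ideals
obtained by trimming Pfaffians, Ferraro and Hardesty \cite{FH} proved
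restrictions of a similar kind on $r$, by computing products on a free
resolution.

\begin{cor}
  Let $R$ be as in Theorem~\ref{thm:main}.
  \begin{enumerate}
  \item[(a)] If the socle polynomial is $\chi^6+\chi^8$ or
    $\chi^7+\chi^{10}$, then $r\ne m-7$.
  \item[(b)] If the socle polynomial is $2\chi^4$ and $m=7$, then $R$
    is not Golod.
  \end{enumerate}
\end{cor}

\begin{proof}
  For all three polynomials one has $s_1=\tau+1$ and
  $h(\tau-2)+h(1)<h(\tau)$, so $t=\tau$ and $a=2$.
  Proposition~\ref{prp:even} yields $r_\varphi\ne m-7$. In (a) one has
  $r=r_\varphi$ by Proposition~\ref{prp:G}. In (b) one gets
  $r_\varphi\ne0$, so $\sfA_1\sfA_2\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} L.~L. Avramov, \emph{A cohomological study of local rings
    of embedding codepth 3}, J. Pure Appl. Algebra \textbf{216}
  (2012), 2489--2506.

\bibitem{AG} L.~L. Avramov and E.~S. Golod, \emph{Homology algebra of
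    the Koszul complex of a local Gorenstein ring}, Math. Notes
  \textbf{9} (1971), 30--32.

\bibitem{AKM} L.~L. Avramov, A.~R. Kustin, and M.~Miller,
  \emph{Poincar\'e series of modules over local rings of small
    embedding codepth or small linking number}, J. Algebra
  \textbf{118} (1988), 162--204.

\bibitem{BGM} A.~Bigatti, A.~V. Geramita, and J.~C. Migliore,
  \emph{Geometric consequences of extremal behavior in a theorem of
    Macaulay}, Trans. Amer. Math. Soc. \textbf{346} (1994), 203--235.

\bibitem{Bo} M.~Boij, \emph{Betti numbers of compressed level
    algebras}, J. Pure Appl. Algebra \textbf{134} (1999), 111--131.

\bibitem{BE} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures
    for finite free resolutions, and some structure theorems for
    ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977),
  447--485.

\bibitem{CV} L.~W. Christensen and O.~Veliche, \emph{Generic local
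    rings on a spectrum between Golod and Gorenstein},
  arXiv:2105.13167, version of 2 July 2023.

\bibitem{CVW19} L.~W. Christensen, O.~Veliche, and J.~Weyman,
  \emph{Trimming a Gorenstein ideal}, J. Commut. Algebra \textbf{11}
  (2019), 325--339.

\bibitem{CVW20} L.~W. Christensen, O.~Veliche, and J.~Weyman,
  \emph{Linkage classes of grade 3 perfect ideals}, J. Pure Appl.
  Algebra \textbf{224} (2020), 106185.

\bibitem{Ei} D.~Eisenbud, \emph{Commutative algebra with a view toward
    algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem{EK} S.~El~Khoury and A.~R. Kustin, \emph{The explicit minimal
    resolution constructed from a Macaulay inverse system},
  arXiv:1408.6717.

\bibitem{FH} L.~Ferraro and A.~Hardesty, \emph{The Tor algebra of
    trimmings of Gorenstein ideals}, arXiv:2204.05228.

\bibitem{FL} R.~Fr\"oberg and D.~Laksov, \emph{Compressed algebras},
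  Complete intersections (Acireale, 1983), Lecture Notes in Math.
  1092, Springer, 1984, 121--151.

\bibitem{HRW} J.~Herzog, V.~Reiner, and V.~Welker, \emph{Componentwise
    linear ideals and Golod rings}, Michigan Math. J. \textbf{46}
  (1999), 211--223.

\bibitem{Lo} C.~L\"ofwall, \emph{On the subalgebra generated by the
    one-dimensional elements in the Yoneda Ext-algebra}, Algebra,
  algebraic topology and their interactions (Stockholm, 1983), Lecture
  Notes in Math. 1183, Springer, 1986, 291--338.

\bibitem{Va1} K.~VandeBogert, \emph{Structure theory for a class of
    grade 3 homogeneous ideals defining type 2 compressed rings},
  arXiv:1912.06949.

\bibitem{Va2} K.~VandeBogert, \emph{Resolution and Tor algebra
    structures of grade 3 ideals defining compressed rings},
  arXiv:2004.06691.

\bibitem{We} J.~Weyman, \emph{On the structure of free resolutions of
    length 3}, J. Algebra \textbf{126} (1989), 1--33.

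\end{thebibliography}

\end{document}
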